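\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}

\title{An Elementary Proof of the Decomposition Theorem\\ for Random Walk Measures on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gilat's decomposition theorem. For a large set $S$ of integers, this theorem splits any measure on the one-dimensional torus into a part that equidistributes after a bounded number of random multiplications by elements of $S$, and a part carried by a sparse family of short intervals. The proof uses no sum-product or projection theorem, no Balog--Szemer\'edi--Gowers theorem and no Pl\"unnecke--Ruzsa inequality. It also shows that the regularity hypothesis on $S$ can be dropped.
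\end{abstract}

\section{Introduction}

The subject of this paper is the action of a large set of integers on $\T=\R/\Z$ by multiplication. The study of the rigidity of such actions began with Furstenberg \cite{Fur}. Einsiedler and Fish \cite{EF} classified the invariant measures of semigroups of polynomial growth. Gilat \cite{Gil} proved a quantitative statement of a related kind, which decomposes an arbitrary measure according to its behavior under the random walk driven by a finite set of integers. Our purpose is to prove his theorem by elementary means.

The setting is the following. Write $e(t)=\exp(2\pi\mathrm{i}t)$ and $\widehat\mu(a)=\int e(-ax)\,d\mu(x)$. For a finite non-empty set $S\subset\N$, let $\nu_S$ be the uniform probability measure on $S$. For a finite Borel measure $\mu$ on $\T$, let $\nu_S*\mu$ be the average over $s\in S$ of the images of $\mu$ under $x\mapsto sx$. Applying this operation $k$ times gives $\nu_S^{*k}*\mu$. The open ball in $\T$ of center $x$ and radius $r$ is written $\mathsf{B}_{x,r}$. A set is $\delta$-\emph{separated} if its distinct points are more than $\delta$ apart. A measure is \emph{supported on} a set if it gives no mass to the complement.

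\begin{thm}\label{MainThm}
For every $\beta>0$ there exist $L_1,\kappa,U,\tau_0>0$ and $k\in\N$ with the following property. Let $L>L_1$, let $S\subset[L,2L]$ be a set of integers with $|S|>L^\beta$, and let $0<\tau<\tau_0$. Put $N=L^U$ and $M=N^{1-\kappa}$. Then every probability measure $\mu$ on $\T$ is a sum $\mu_1+\mu_2$ of non-negative measures such that
\begin{enumerate}
\item $\bigl|\widehat{\nu_S^{*k}*\mu_1}(a)\bigr|\le L^{-\tau}$ for all integers $a$ with $0<|a|<L^\tau$;
\item $\mu_2$ is supported on $\bigcup_{i=1}^l\bigcup_{x\in X_i}\mathsf{B}_{x,1/N}$, where $X_1,\dots,X_l\subset\T$ are finite $\frac1M$-separated sets and $l<L^{6\tau}$;
\item $\mu_1$ is supported on the complement of the support of $\mu_2$.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{Gil}. There the bound on $l$ is $L^{C\tau}$ with $C=C(\lambda,\beta)$, and $S$ is also required to be $(\widetilde C,\lambda)$-regular with $\widetilde C<L^{\tau_0}$, meaning that $|S\cap I|\le\widetilde C(|I|/L)^\lambda|S|$ for all intervals $I\subset[L,2L]$ of length at least $1$. We do not need this hypothesis.

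The proof in \cite{Gil} follows Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM}. It repeatedly enlarges a set of large Fourier coefficients by means of the Balog--Szemer\'edi--Gowers theorem and Bourgain's projection theorem \cite{Bou10}. O'Regan, Shmerkin and Wang \cite{OSW} have greatly simplified the proof of the projection theorem; their argument uses the theorems of Marstrand, Kaufman, Pl\"unnecke--Ruzsa and Balog--Szemer\'edi--Gowers. For regular $S$ one could also start from Bourgain's theorem on the Fourier decay of multiplicative convolutions \cite{Bou10,OdSS}, in the spirit of He and de Saxc\'e \cite{HdS}. That theorem in turn rests on discretized sum-product estimates; see \cite{Lia} for an exposition.

We too deduce Theorem \ref{MainThm} from Fourier decay (Proposition \ref{DecayProp}), but we prove the decay directly. We cut almost all of $S$ into binary trees, each branching at a positive proportion of the available scales. A bilinear exponential sum over two trees gains a constant factor whenever a branching scale of the first and one of the second add up to roughly the logarithm of the frequency. The Cauchy--Schwarz inequality extends this to any number of trees. What remains is to write a given number, up to a bounded error and in many ways, as a sum of branching scales. This is a question about \emph{dense} sets of integers, and the local limit theorem answers it.

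The individual steps have known sources. Describing a set by its branching scales, and moving these scales by multiplication, goes back to Bourgain \cite{Bou03,Bou10}. Lemma \ref{SumLemma} is proved by the classical local limit argument \cite[Chapter VII]{Pet}. Lemma \ref{TreeLemma} adapts the counting of signatures of Pach, Solymosi and Tardos \cite[Lemmas 3 and $3'$]{PST}. Lemma \ref{BilinearLemma} is a version for binary trees of the fractal uncertainty principle of Dyatlov and Jin \cite{DJ}, which builds on Dolgopyat's method \cite{Dol}; we use their $2\times2$ mechanism, with a Taylor expansion in place of their $C^1$ norms. Proposition \ref{GranulationProp} uses the Hal\'asz--Montgomery argument for large values \cite{Mon}. What appears to be new is that these steps together can replace the sum-product theorem. All of them are proved in full below.

Throughout, $\E_{x\in K}$ denotes the average over a finite set $K$.

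\section{Preliminaries on sumsets}

Given sets $J_1,J_2,\ldots\subset\{1,\dots,n\}$, we write
\[
R_r(u)=\#\{(j_1,\dots,j_r)\in J_1\times\dots\times J_r:\ j_1+\dots+j_r=u\}.
\]
The following lemma says that dense sets represent a given target in many ways, up to a bounded error, provided that we may choose the number of summands.

\begin{lem}\label{SumLemma}
For every $0<\alpha\le1$ there are integers $k>V\ge2$ and a number $\gamma>0$ such that the following holds for every $n$. If $J_1,\dots,J_k\subset\{1,\dots,n\}$ each have at least $\alpha n$ elements and $Vn\le w\le(V+2)n$, then there are integers $2\le r\le k$ and $u\in[w,w+k]$ with $R_r(u)\ge\gamma n^{r-1}$.
\end{lem}

\begin{proof}
Let $Z_1,\dots,Z_r$, $r\ge2$, be any independent random variables in $[0,1]$ with densities at most $1/\alpha$. Their means $m_i$ lie in $[\alpha/2,1]$. Put $\phi_i(t)=\E\,e(t(Z_i-m_i))$. By Plancherel's theorem $\int|\phi_1\phi_2|\le1/\alpha$, so $Z_1+\dots+Z_r$ has a continuous density $g_r$, and
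\begin{equation}\label{Inversion}
g_r(m_1+\dots+m_r+x)=\int_\R e(-tx)\phi_1(t)\cdots\phi_r(t)\,dt .
\end{equation}
We claim that there is an integer $V=V(\alpha)\ge2$ such that \eqref{Inversion} is at least $1/r$ whenever $r\ge V$ and $|x|\le1$.

For $r$ large and $|t|\le r^{-2/5}$, Taylor's formula gives $\phi_i(t)=\exp(-2\pi^2\sigma_i^2t^2+O(|t|^3))$, where $\sigma_i^2\le1$ is the variance of $Z_i$. The integrand is then $(1+O(r^{-1/5}))\exp(-2\pi^2t^2\sum_i\sigma_i^2)$, whose real part is at least $\frac12\exp(-2\pi^2rt^2)$. So this range contributes $\gg r^{-1/2}$, with an absolute implied constant.

For $|t|>r^{-2/5}$, write $|\phi_i(t)|=\E\cos2\pi(tZ_i-\theta)$ with $\theta$ real, and put $h=\alpha r^{-2/5}/8$. The set of $z\in[0,1]$ for which $tz-\theta$ is within $h$ of an integer has measure at most $2h(1+1/|t|)\le\alpha/2$. So $Z_i$ lies in it with probability at most $\frac12$, and
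\[
|\phi_i(t)|\le\tfrac12(1+\cos2\pi h)\le1-4h^2 .
\]
This range therefore contributes at most $\alpha^{-1}\exp(-4h^2(r-2))=o(r^{-1/2})$ in absolute value. The claim follows.

Now put $k=\lceil2(V+2)/\alpha\rceil$ and take $Z_i=(j_i-\theta_i)/n$ for $i\le k$, where $j_i$ is uniform in $J_i$, $\theta_i$ is uniform in $[0,1]$, and all these variables are independent. Since $m_1+\dots+m_k\ge V+2$, there is a least $r\le k$ with $m_1+\dots+m_r\ge w/n$. As $m_i\le1$, we have $r\ge V$, and this sum exceeds $w/n$ by at most $1$. The claim gives $g_r(w/n)\ge1/k$. The density $\psi$ of $\theta_1+\dots+\theta_r$ is continuous, is at most $1$, and vanishes outside $(0,k)$. Hence
\[
\frac1{kn}\le\frac{g_r(w/n)}{n}=\sum_{u\in\Z}\frac{R_r(u)\,\psi(u-w)}{|J_1|\cdots|J_r|}\le\frac{k}{(\alpha n)^r}\max_{w<u<w+k}R_r(u).
\]
The lemma follows with $\gamma=\alpha^k/k^2$.
\end{proof}

\section{Trees in sets}

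In this section and the next, $b\ge2$ is a fixed integer.

\begin{defn}
Let $J\subset\Z$ be finite. A set $K\subset\R$ is a $J$-\emph{tree} if $K=\{x_\omega:\omega\in\{0,1\}^J\}$, where
\[
b^{-j}\le|x_\omega-x_{\omega'}|<b^{1-j}
\]
whenever $\omega\neq\omega'$ and $j$ is the least index with $\omega_j\ne\omega'_j$.
\end{defn}

A $J$-tree has $2^{|J|}$ points, and a $\emptyset$-tree is a single point. By fixing the coordinates outside a subset $J'$ of $J$ in all possible ways, we see that
\begin{equation}\label{Prune}
\text{if $J'\subset J$, then every $J$-tree is a disjoint union of $J'$-trees.}
\end{equation}
So a bound for averages over all $J'$-trees also holds for averages over $J$-trees.

The next lemma finds a large tree in any large set.

\begin{lem}\label{TreeLemma}
Let $n\ge1$ and let $A\subset b^{-n}\Z$ be a non-empty set of diameter less than $1$. Then $A$ contains a $J$-tree for some $J\subset\{1,\dots,n\}$ with $b^{|J|}\ge4^{-n}|A|$.
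\end{lem}

\begin{proof}
For $B\subset A$, let $W(B)$ be the sum of $b^{|J|}$ over all $J\subset\{1,\dots,n\}$ such that $B$ contains a $J$-tree. We show, by downward induction on $m=n,\dots,0$, that
\[
W(B)\ge2^{m-n}|B|\qquad\text{if $B$ lies in a half-open interval of length $b^{-m}$.}
\]
The case $m=0$ proves the lemma, because $W(A)$ has at most $2^n$ terms.

For $m=n$ we have $|B|\le1$ and $W(B)=|B|$. For $m<n$, cut the interval into $b$ equal half-open intervals, and let $B_1,\dots,B_b$ be the corresponding parts of $B$. Suppose that exactly $q\ge1$ of these parts contain a $J$-tree. Then $J\subset\{m+2,\dots,n\}$, and $J$ contributes $qb^{|J|}$ to $\sum_iW(B_i)$. If $q\le2$, this is at most twice the contribution of $J$ to $W(B)$. If $q\ge3$, two of the $J$-trees lie in non-adjacent intervals. Their union is a $(J\cup\{m+1\})$-tree, so $J\cup\{m+1\}$ contributes $b^{|J|+1}\ge qb^{|J|}$ to $W(B)$. No term of $W(B)$ is used for two different sets $J$. Thus $W(B)\ge\frac12\sum_iW(B_i)\ge2^{m-n}|B|$.
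\end{proof}

\section{Main Cancellation Lemma}

We begin with two trees whose branching scales are paired with each other.

\begin{lem}[Two trees]\label{BilinearLemma}
For every $\eta>0$ there is $c=c(\eta,b)>0$ such that the following holds. If $u\in\Z$, $X$ is a $J$-tree, $Y$ is a $(u-J)$-tree, and $\xi\in\R$ satisfies $\eta\le|\xi|b^{-u}\le b^{-3}$, then
\[
\bigl|\E_{x\in X}\E_{y\in Y}\,e(\xi xy)\bigr|\le\exp(-c|J|).
\]
\end{lem}

\begin{proof}
Choose $H\in\N$ with $\exp(2\pi b^{-H})-1\le\eta^2/2$. Some residue class modulo $H$ contains at least $|J|/H$ elements of $J$. By \eqref{Prune}, applied to both trees, it is enough to prove the bound $(1-\eta^2/2)^{|J|}$ when $J$ lies in a single residue class. This bound follows from the statement
\begin{equation}\label{NormBound}
\text{the matrix $\bigl(e(\xi xy)\bigr)_{y\in Y,\,x\in X}$ has $\ell^2$ operator norm at most $(2-\eta^2)^{|J|}$,}
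\end{equation}
which we prove by induction on $|J|$. The case $J=\emptyset$ is trivial.

Let $j=\min J$, $J'=J\setminus\{j\}$ and $\Lambda=(2-\eta^2)^{|J'|}$. The coordinate $j$ splits $X$ into two $J'$-trees $X_0,X_1$. The coordinate $u-j$ splits $Y$ into two $(u-J')$-trees $Y_0,Y_1$, and changing this coordinate gives a bijection $y\mapsto y+d_y$ from $Y_0$ to $Y_1$ with $b^{j-u}\le|d_y|<b^{1+j-u}$. Fix $x_0\in X_0$ and $x_1\in X_1$. For $y\in Y_0$, $i\in\{0,1\}$ and $x\in X_i$ we have
\begin{equation}\label{Sizes}
\eta\le|\xi d_y(x_0-x_1)|\le\tfrac12,\qquad|\xi d_y|\le b^{j-2},\qquad|x-x_i|\le b^{1-j-H}.
\end{equation}

Given $v:X\to\mathbb{C}$, put $F(y)=\sum_{x\in X}v(x)e(\xi xy)$ for $y\in Y$. For $y\in Y_0$ put
\[
F_i(y)=\sum_{x\in X_i}v(x)e(\xi xy),\qquad
G_i(y)=\sum_{p\ge1}\frac{(2\pi\mathrm{i}\xi d_y)^p}{p!}\sum_{x\in X_i}(x-x_i)^pv(x)e(\xi xy).
\]
Expanding $e(\xi d_y(x-x_i))$ in its Taylor series gives
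\begin{equation}\label{Butterfly}
\begin{pmatrix}F(y)\\F(y+d_y)\end{pmatrix}
=\begin{pmatrix}1&1\\e(\xi d_yx_0)&e(\xi d_yx_1)\end{pmatrix}
\begin{pmatrix}F_0(y)\\F_1(y)\end{pmatrix}
+\sum_{i=0}^1\begin{pmatrix}0\\e(\xi d_yx_i)G_i(y)\end{pmatrix}.
\end{equation}
By the induction hypothesis, $\|F_0\|^2+\|F_1\|^2\le\Lambda^2\|v\|^2$, where all norms are $\ell^2$ norms. Applying the induction hypothesis to each inner sum in $G_i$ and using \eqref{Sizes}, we also get
\[
\|G_i\|\le\sum_{p\ge1}\frac{(2\pi b^{-H})^p}{p!}\Lambda\|v\|\le\frac{\eta^2}2\Lambda\|v\|.
\]
Let $\theta=|\xi d_y(x_0-x_1)|\in[\eta,\frac12]$. The columns of the $2\times2$ matrix in \eqref{Butterfly} have squared length $2$, and their inner product has modulus $2\cos\pi\theta$. So this matrix has norm
\[
\sqrt{2+2\cos\pi\theta}=2\cos(\pi\theta/2)\le2-2\eta^2 .
\]
Taking $\ell^2$ norms over $y\in Y_0$ in \eqref{Butterfly}, we obtain $\|F\|\le(2-2\eta^2)\Lambda\|v\|+\eta^2\Lambda\|v\|$. This is \eqref{NormBound}.
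\end{proof}

Each further tree costs one application of the Cauchy--Schwarz inequality.

\begin{lem}[Cancellation lemma]\label{MultilinearLemma}
For every $r\ge2$ and $\gamma,\eta>0$ there is $c=c(r,\gamma,\eta,b)>0$ such that the following holds. For $1\le i\le r$ let $K_i$ be a $J_i$-tree, where $J_i\subset\{1,\dots,n\}$. If $u\in\Z$ and $\xi\in\R$ satisfy
\[
R_r(u)\ge\gamma n^{r-1}\qquad\text{and}\qquad\eta\le|\xi|b^{-u}\le b^{-r-1},
\]
then the average $\Phi_r(\xi)=\E_{x_1\in K_1}\cdots\E_{x_r\in K_r}\,e(\xi x_1\cdots x_r)$ satisfies $|\Phi_r(\xi)|\le2\exp(-cn)$.
\end{lem}

\begin{proof}
We use induction on $r$. For $r=2$, the set $J=J_1\cap(u-J_2)$ has $R_2(u)\ge\gamma n$ elements, and the bound follows from \eqref{Prune} and Lemma \ref{BilinearLemma}.

Let $r\ge3$. The sum $R_r(u)=\sum_{j\in J_r}R_{r-1}(u-j)$ has at most $n$ terms, each at most $n^{r-2}$. Hence the set
\[
J=\bigl\{j\in J_r:\ R_{r-1}(u-j)\ge\tfrac\gamma2n^{r-2}\bigr\}
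\]
has at least $\gamma n/2$ elements. By \eqref{Prune} it is enough to bound $\Phi_r(\xi)$ with $K_r$ replaced by a $J$-tree $K$. The Cauchy--Schwarz inequality in the variables $x_1,\dots,x_{r-1}$ then gives
\[
|\Phi_r(\xi)|^2\le\E_{x,x'\in K}\,\Phi_{r-1}(\xi(x-x')).
\]
The pairs with $x=x'$ contribute $2^{-|J|}$. If $x\ne x'$, then $b^{-j}\le|x-x'|<b^{1-j}$ for some $j\in J$, so that
\[
\eta\le|\xi(x-x')|\,b^{-(u-j)}\le b^{-r}.
\]
Thus the induction hypothesis applies, with $u-j$ and $\gamma/2$ in place of $u$ and $\gamma$. We conclude that $|\Phi_r(\xi)|^2\le2^{-\gamma n/2}+2\exp(-c'n)$, where $c'=c(r-1,\gamma/2,\eta,b)$, and the lemma follows.
\end{proof}

\section{The Granulation Estimate}

The $k$-step random walk is governed by the $1$-periodic function
\[
f(y)=\E_{s_1,\dots,s_k\in S}\,e(s_1\cdots s_ky).
\]
We prove two propositions about it. The first says that $f$ is small on a range of scales that does not depend on $S$. The second deduces that the points where $f$ is large are sparse.

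\begin{prop}\label{DecayProp}
For every $\beta>0$ there exist $k,U\in\N$, $0<\epsilon\le1$ and $L_0>1$ such that, if $L>L_0$ and $S\subset[L,2L]$ is a set of integers with $|S|>L^\beta$, then
\[
|f(y)|\le L^{-\epsilon}\qquad\text{for all real $y$ with }L^{-U}\le|y|\le L^{1-U}.
\]
\end{prop}

\begin{proof}
We may assume that $\beta\le1$. Fix an integer $b\ge4^{4/\beta}$, put $\alpha=\beta/5$, take $k,V,\gamma$ from Lemma \ref{SumLemma}, and put $U=k-V$. Define $n$ by $b^{n-1}\le L<b^n$. Taking $L_0$ large, we may assume that $n\ge\max(10,3k+1)$.

The set $A=b^{-n}S$ lies in $[1/b,b]$ and has diameter less than $1$. By Lemma \ref{TreeLemma}, every subset of $A$ with at least $L^{\beta/2}$ elements contains a $J$-tree with $J\subset\{1,\dots,n\}$ and
\[
|J|\ge(n-1)\beta/2-n\beta/4\ge\alpha n .
\]
Remove such trees from $A$ one at a time, until fewer than $L^{\beta/2}$ points remain. The remaining points make up a proportion at most $L^{-\beta/2}$ of $A$. With $\xi=b^{nk}y$, it follows that
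\begin{equation}\label{Pieces}
|f(y)|\le kL^{-\beta/2}+\max_{K_1,\dots,K_k}\bigl|\E_{x_1\in K_1}\cdots\E_{x_k\in K_k}\,e(\xi x_1\cdots x_k)\bigr|,
\end{equation}
where each $K_i$ runs over the removed trees.

Fix $K_1,\dots,K_k$, where $K_i$ is a $J_i$-tree and $|J_i|\ge\alpha n$. The assumption on $y$ gives $Vn\le\log_b|\xi|\le(V+1)n+k$. So $w=\log_b|\xi|+2k+1$ lies in $[Vn,(V+2)n]$, and Lemma \ref{SumLemma} provides $2\le r\le k$ and $u\in[w,w+k]$ with $R_r(u)\ge\gamma n^{r-1}$. For any fixed $x_{r+1},\dots,x_k\in A$, the number $\xi'=\xi x_{r+1}\cdots x_k$ satisfies
\[
b^{-4k-1}\le|\xi'|b^{-u}\le b^{-k-1}\le b^{-r-1}.
\]
Apply Lemma \ref{MultilinearLemma} to $K_1,\dots,K_r$ and $\xi'$, with $\eta=b^{-4k-1}$, and then average over $x_{r+1},\dots,x_k$. This bounds the maximum in \eqref{Pieces} by $2\exp(-cn)$, where $c>0$ depends only on $\beta$. Since $n>\log_bL$, the proposition follows.
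\end{proof}

\begin{prop}\label{GranulationProp}
In the setting of Proposition \ref{DecayProp}, put $N=L^U$ and $M=L^{U-1/2}$. Suppose that $4Q^2\le L^\epsilon$ and that $a$ is an integer with $1\le a\le Q$. Then the set
\[
E_a=\{x\in\T:\ |f(ax)|\ge1/Q\}
\]
is contained in $\bigcup_{x\in P}\mathsf{B}_{x,1/N}$, where $P$ is a union of at most $\frac43Q^2$ finite $\frac1M$-separated sets.
\end{prop}

\begin{proof}
Let $P$ be a maximal subset of $E_a$ whose points are at mutual distance at least $1/N$. It is finite, and the balls $\mathsf{B}_{x,1/N}$, $x\in P$, cover $E_a$.

Suppose that $q\ge1$ points of $P$ lie in a closed ball of radius $1/M$. Lift them to points $x_1,\dots,x_q$ of a real interval of length $2/M$. Since $2Q\le L^{1/2}$, for $i\ne j$ we have
\[
L^{-U}\le|a(x_i-x_j)|\le2Q/M\le L^{1-U}.
\]
So $|f(a(x_i-x_j))|\le1/(4Q^2)$ by Proposition \ref{DecayProp}. Choose $z_i$ of modulus $1$ with $z_if(ax_i)=|f(ax_i)|$. By the Cauchy--Schwarz inequality,
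\[
\begin{split}
\frac{q^2}{Q^2}\le\Bigl|\sum_iz_if(ax_i)\Bigr|^2
&\le\E_{s_1,\dots,s_k\in S}\Bigl|\sum_iz_ie(s_1\cdots s_kax_i)\Bigr|^2\\
&=\sum_{i,j}z_i\overline{z_j}f(a(x_i-x_j))\le q+\frac{q^2}{4Q^2}.
\end{split}
\]
Hence $q\le D:=\lfloor\frac43Q^2\rfloor$.

In particular, each point of $P$ has at most $D-1$ other points of $P$ at distance at most $1/M$. We can therefore color the points one at a time with $D$ colors so that each color class is $\frac1M$-separated.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Take $k,U,\epsilon,L_0$ from Proposition \ref{DecayProp}, and put
\[
\kappa=\frac1{2U},\qquad\tau_0=\frac\epsilon4,\qquad L_1=\max(L_0,4^{2/\epsilon}).
\]
Then $N$ and $M$ are as in Proposition \ref{GranulationProp}, and $Q=L^\tau>1$ satisfies $4Q^2\le L^\epsilon$. Define
\[
E=\bigcup_{1\le a<Q}E_a,\qquad\mu_1=\mu|_{\T\setminus E},\qquad\mu_2=\mu|_E .
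\]
The set $E$ is closed, so it contains the support of $\mu_2$. Since $\mu_1(E)=0$, the third assertion holds.

If $0<|a|<Q$ and $x\notin E$, then $|f(-ax)|=|f(|a|x)|<1/Q$. Therefore
\[
\bigl|\widehat{\nu_S^{*k}*\mu_1}(a)\bigr|=\Bigl|\int_{\T\setminus E}f(-ax)\,d\mu(x)\Bigr|\le L^{-\tau},
\]
which is the first assertion.

Finally, applying Proposition \ref{GranulationProp} for each $1\le a<Q$ gives finite $\frac1M$-separated sets $X_1,\dots,X_l$ with
\[
E\subset\bigcup_{i=1}^l\bigcup_{x\in X_i}\mathsf{B}_{x,1/N}\qquad\text{and}\qquad l\le\tfrac43Q^3 .
\]
If $l\le1$, then $l<Q^6$ because $Q>1$. If $l\ge2$, then $Q^3\ge\frac32>\frac43$, and again $l<Q^6=L^{6\tau}$. This proves the second assertion.
\end{proof}

\end{document}
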